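\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathrm{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\add}{\operatorname{\mathsf{add}}}

\begin{document}

\title{Classification of convex $g$-fans of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite dimensional algebra is $g$-convex if its $g$-polytope is convex. Aoki, Higashitani, Iyama, Kase and Mizuno classified the $g$-fans of such algebras in rank at most $3$. We classify them in every rank, over every field. The convex $g$-fans of rank $n$ correspond bijectively to the finite sets of words in $n$ letters which satisfy five explicit conditions. Each of these fans is realized by a monomial algebra and is determined by its coordinate subfans of dimension $3$. The proof expands the function defining the $g$-polytope in tropical $F$-polynomials of bricks, and shows that only uniserial bricks occur.
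\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a basic finite dimensional algebra over a field $k$, with a fixed complete set $e_1,\dots,e_n$ of primitive orthogonal idempotents. The $g$-vectors of the $2$-term presilting complexes of $A$ span a nonsingular fan $\Sigma(A)$ in $\R^n$, the \emph{$g$-fan} \cite{AIR,DIJ}. Let $f_A$ be the function which is linear on each cone and equals $1$ on the primitive generator of each ray. The set $\P(A)=\{\theta\mid f_A(\theta)\le1\}$ is the \emph{$g$-polytope}. If it is convex, then $A$ is called \emph{$g$-convex} and $\Sigma(A)$ a \emph{convex $g$-fan} of rank $n$. Aoki, Higashitani, Iyama, Kase and Mizuno proved that $\P(A)$ is then reflexive \cite{AHIKM1}, and they raised the following problem (see \cite[Problem 1.3]{AHIKM3}).

\begin{problem}\label{problem}
For each $n$, determine the convex $g$-polytopes of rank $n$.
\end{problem}

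They solved it for $n\le3$, at the finer level of fans. Two $g$-fans are called isomorphic if they differ by a permutation of the coordinates and a global sign.

\begin{theorem}[{\cite{AHIKM1}, \cite[Theorem 1.5]{AHIKM3}}]\label{known}
Up to isomorphism, there are $7$ convex $g$-fans of rank $2$ and $61$ of rank $3$. In rank $3$, the fan of a $g$-convex algebra $A$ depends only on the datum $d(A)$ which records, for $i\ne j$, the minimal numbers of left and right generators of $e_iAe_j$, and whether $e_iAe_j\subseteq\rad^2A$.
\end{theorem}

In higher rank, the results that we know of treat particular classes. The paper \cite{AHIKM1} classifies the smooth Fano $g$-polytopes and the $g$-convex preprojective and Brauer graph algebras. Berggren \cite{Be} proved that representation-finite gentle algebras are $g$-convex; see also \cite{ABDMPT} for the fans of locally gentle algebras. In this paper we solve Problem \ref{problem} for all $n$, for fans as well as for polytopes.

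We need some terminology. A \emph{word} is a nonempty finite sequence of letters from $\{1,\dots,n\}$. Factors, prefixes and suffixes are nonempty and contiguous. A word is \emph{open} if its first and last letters differ. Its \emph{first arrow} and \emph{last arrow} are its prefix and suffix of length two. A \emph{language} is a finite set $W$ of words which contains all letters and is closed under taking factors. It is a basis of a monomial algebra $kW$: the product of $i_1\cdots i_s$ and $j_1\cdots j_t$ is $i_1\cdots i_sj_2\cdots j_t$ if $i_s=j_1$ and this word lies in $W$, and is zero otherwise. The letters are the primitive idempotents.

A \emph{band} of $W$ is a cyclic sequence $p_1,\dots,p_{2t}$ of open words in $W$ such that
\begin{itemize}
\item $p_{2m-1}$ and $p_{2m}$ have the same last letter and different last arrows,
\item $p_{2m}$ and $p_{2m+1}$ have the same first letter and different first arrows,
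\item no letter is the first letter of one of these words and the last letter of another.
\end{itemize}

\begin{definition}
A language $W$ is \emph{admissible} if both $W$ and the language of reversed words satisfy the following conditions.
\begin{enumerate}[\rm(W1)]
\item Each word of length at least two in $W$ is a factor of an open word in $W$. No word in $W$ has a subsequence, contiguous or not, of the form $aaa$, $aabb$ or $abab$.
\item The open words in $W$ with a given first letter have at most two first arrows. If two of them have the same first arrow, then one is a prefix of the other.
\item If $p,rp,ps\in W$ are open and no prefix of $rp$ is a suffix of $ps$, then $rps\in W$.
\item Let $j$ be a letter and let $rj,r'j,js\in W$ be open, where $rj$ and $r'j$ have different last arrows. If no prefix of $r$ or of $r'$ is a suffix of $s$, then $rjs\in W$ or $r'js\in W$.
\item $W$ has no band.
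\end{enumerate}
\end{definition}

For $\theta\in\R^n$, let $\theta(w)$ be the sum of the $\theta_i$ over the letters of $w$, counted with multiplicity. Let $h_w(\theta)$ be the maximum of $0$ and the numbers $\theta(s)$ for the suffixes $s$ of $w$. Write $[w:q]$ for the number of occurrences of $q$ as a factor of $w$. By descending induction on the length, there is a unique $\chi_W\colon W\to\Z$ such that $\sum_w\chi_W(w)[w:q]$ equals $2$ for each letter $q$ and $1$ for every other $q\in W$. Put
\[
F_W(\theta):=\sum_{w\in W}\chi_W(w)h_w(\theta)-\sum_{i=1}^n\theta_i .
\]

\begin{theorem}\label{main}
Let $k$ be any field and let $n\ge1$.
\begin{enumerate}[\rm(1)]
\item The map $W\mapsto\Sigma(kW)$ is a bijection from the admissible languages in $n$ letters to the $g$-fans of $g$-convex $k$-algebras of rank $n$. The fan $\Sigma(kW)$ does not depend on $k$. Two of these fans are isomorphic if and only if their languages agree up to a permutation of the letters and reversal.
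\item The convex $g$-polytopes of rank $n$ are precisely the sets $\{\theta\mid F_W(\theta)\le1\}$ with $W$ admissible.
\item Let $n\ge3$. A convex $g$-fan $\Sigma(A)$ is determined by its coordinate subfans of dimension $3$, and hence by the data $d(eAe)$, where $e$ runs over the sums of three of the $e_i$.
\end{enumerate}
\end{theorem}

Table \ref{table} lists the $61$ languages for $n=3$. It was compiled by hand and is not used in the proofs. Example \ref{examples} shows that special biserial algebras do not suffice to realize all convex $g$-fans, and that the single datum $d(A)$ no longer determines the fan in rank $4$.

\begin{table}[ht]
\small
\begin{tabular}{p{0.17\textwidth}|p{0.76\textwidth}}
\hline
no repeated letter (23)&
$\{\}$, $\{12\}$, $\{12,21\}$, $\{12,13\}$, $\{12,23\}$, $\{123\}$, $\{12,23,13\}$, $\{12,23,31\}$, $\{123,31\}$, $\{123,231\}$, $\{123,231,312\}$, $\{12,21,23\}$, $\{123,21\}$, $\{12,21,23,32\}$, $\{123,21,32\}$, $\{123,321\}$, $\{12,21,13,23\}$, $\{12,21,23,31\}$, $\{123,21,31\}$, $\{123,312,21\}$, $\{12,21,23,32,31\}$, $\{123,21,32,31\}$, $\{12,21,13,31,23,32\}$\\ \hline
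a repeated letter, no factor $jj$ (14)&
$\{1232\}$, $\{1232,31\}$, $\{1232,231\}$, $\{1232,3231\}$, $\{1232,21\}$, $\{1232,321\}$, $\{1232,2123\}$, $\{1232,2123,321\}$, $\{1232,2321\}$, $\{1232,3212\}$, $\{1232,2321,3212\}$, $\{1232,2321,3212,2123\}$, $\{1232,21,31\}$, $\{1232,2123,31\}$\\ \hline
a factor $jj$ (24)&
$\{122\}$, $\{122,21\}$, $\{122,221\}$, $\{122,211\}$, $\{1223\}$, $\{1223,31\}$, $\{1223,3122\}$, $\{1223,3122,2231\}$, $\{122,13\}$, $\{122,31\}$, $\{3122\}$, $\{122,331\}$, $\{122,13,31\}$, $\{3122,13\}$, $\{122,13,331\}$, $\{122,21,13\}$, $\{122,21,31\}$, $\{122,21,13,31\}$, $\{122,331,13,21\}$, $\{122,221,13\}$, $\{12213\}$, $\{122,221,13,31\}$, $\{12213,31\}$, $\{12213,31221\}$\\ \hline
\end{tabular}
\medskip
\caption{Admissible languages in three letters, up to permutation and reversal. Each is given by its maximal words of length at least two.}
\label{table}
\end{table}

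\bigskip\noindent{\bf Strategy.}
The work lies in showing that every $g$-convex algebra has the fan of some $kW$. We first identify the polytope and then the fan.

\medskip
{\bf (1) The language of an algebra.}
Call a brick \emph{bent} if $f_A$ is nonlinear across every wall on which this brick is stable. The facet normals of a convex $g$-polytope have entries in $\{0,\pm1\}$, and this restricts the bent bricks severely.

\begin{theorem}\label{key}
Let $A$ be $g$-convex. Then every bent brick is uniserial. The composition series of the bent bricks generate a language $W(A)$ (Definition \ref{defW}) which satisfies {\rm(W1)} and {\rm(W2)}, and $f_A=F_{W(A)}$.
\end{theorem}

Here and below, a reference to (W2) or (W4) includes its reversed form.

\medskip
{\bf (2) Comparison with a monomial algebra.}
By (W2), the fan of $kW$ agrees in each orthant with the fan of a string algebra, which depends on the orthant. In Section \ref{languages} we deduce that (W3)--(W5) hold exactly when $F_W$ is convex and positive. In Section \ref{proofmain} we glue uniserial $A$-modules along strings. This shows that $\Sigma(A)$ refines $\Sigma(kW(A))$, and the equality of the polytopes then forces the equality of the fans.

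\section{Preliminaries}

Modules are finite dimensional right modules, $S_i$ is the simple module at $i$, and $\dim$ is taken over the base field. We write $\e_1,\dots,\e_n$ for the standard basis of $\R^n$, and $\one=\sum_i\e_i$. A \emph{ray vector} is the primitive generator of a ray, and a \emph{wall} is a cone of dimension $n-1$.

\subsection{$g$-fans and stability}
For a module $M$, let
\[
\theta(M):=\sum_i\theta_i\dim Me_i,\qquad h_M(\theta):=\max\{\theta(N)\mid N\subseteq M\text{ a submodule}\}.
\]
The function $h_M$ is Fei's tropical $F$-polynomial \cite{F}. The module $M$ is \emph{$\theta$-semistable} if $\theta(M)=h_M(\theta)=0$. It is \emph{$\theta$-stable} if moreover $M\ne0$ and $\theta(N)<0$ for $0\ne N\subsetneq M$. Semistable modules are filtered by stable ones, and stable modules are bricks. For a brick $M$, put $c(M):=(\dim Me_i/\dim\End M)_i\in\Z^n$.

\begin{proposition}[\cite{AHIKM1,BST,F,J,Y}]\label{stability}
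Let $A$ be a finite dimensional algebra.
\begin{enumerate}[\rm(1)]
\item For a $2$-term presilting complex $X$ we have $\dim\Hom(X,M)=h_M(g(X))$. In particular, $h_M$ is linear on each cone of $\Sigma(A)$.
\item On the relative interior of an $m$-dimensional cone of $\Sigma(A)$, the $\theta$-semistable modules do not depend on $\theta$, and there are exactly $n-m$ stable modules up to isomorphism.
\end{enumerate}
\end{proposition}

The unique stable module on the relative interior of a wall is its \emph{label}.

\begin{proposition}[\cite{AIR,As1,As2,DIJ,Y}]\label{finite}
Suppose that $A$ is $g$-finite, that is, $\Sigma(A)$ is finite. Then $\Sigma(A)$ is complete and the following hold.
\begin{enumerate}[\rm(1)]
\item The number of rays is $n$ plus the number of bricks.
\item Maximal cones correspond to torsion classes, and walls to cover relations $\T^-\subset\T^+$. Let $\theta$ be in the relative interior of the wall. Then $\T^-$ (resp.\ $\T^+$) consists of the modules all of whose nonzero quotients have $\theta>0$ (resp.\ $\theta\ge0$). If $\Hom(\T^+,M)=0$, then all nonzero submodules of $M$ have $\theta<0$.
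\item Let $M_1,\dots,M_n$ be the labels of the walls of a maximal cone $\sigma$. With suitable signs, the vectors $\pm c(M_u)$ form the basis dual to the ray vectors of $\sigma$. If $\sigma$ corresponds to the smallest torsion class containing a brick $M$, then exactly one label has the sign $+$, and it is $M$.
\end{enumerate}
\end{proposition}

In particular, every brick $M$ is then a label, and $c(M)$ is primitive. The next lemma is an analogue of the fact that shard polytopes form a basis for the deformed permutahedra \cite{PPR}.

\begin{lemma}\label{basis}
Let $A$ be $g$-finite. Then $f_A$ is the sum of a linear function and a linear combination of functions $h_M$, where each $M$ is a subquotient of a bent brick.
\end{lemma}

\begin{proof}
Let $\theta$ be in the relative interior of a wall with label $M$. Then $h_M$ is not linear near $\theta$. Suppose that $h_N$ is not linear near $\theta$. Then two different submodules $N_1,N_2$ attain $h_N(\theta)$, and hence so do $N_1+N_2$ and $N_1\cap N_2$. Thus $(N_1+N_2)/(N_1\cap N_2)$ is nonzero and $\theta$-semistable, so $M$ is a subquotient of $N$.

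Consider a combination $\sum\chi(N)h_N$ over the bricks $N$. Let $M$ be maximal for the subquotient order among the bricks with $\chi(M)\ne0$. By the above, the combination is nonlinear across every wall with label $M$. Hence the $h_N$ are linearly independent modulo linear functions. By Proposition \ref{finite}(1), together with the linear functions they span all functions which are linear on each cone. In the expansion of $f_A$, the maximal bricks are bent.
\end{proof}

\subsection{$g$-polytopes and convexity}
The following facts are from \cite{AHIKM1,AHIKM2}; see also \cite[Sections 2.3 and 3.1]{AHIKM3}.

\begin{proposition}\label{convex}
An algebra $A$ is $g$-convex if and only if it is $g$-finite and $f_A$ is convex. In this case the following hold for each sum $e$ of some of the $e_i$.
\begin{enumerate}[\rm(1)]
\item The algebras $A^{\rm op}$, $eAe$ and $A/(e)$ are $g$-convex. We have $\Sigma(A^{\rm op})=-\Sigma(A)$, and $\Sigma(eAe)$ is the subfan of $\Sigma(A)$ in the corresponding coordinate subspace.
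\item The ray vectors $x,x'$ exchanged across a wall satisfy $x+x'=\sum a_uu$, where $u$ runs over the ray vectors of the wall, $a_u\in\Z_{\ge0}$ and $\sum a_u\le2$. The walls of $\Sigma(A/(e))$ and their relations are the projections of those walls of $\Sigma(A)$ which contain $-\e_i$ for all summands $e_i$ of $e$.
\item For $i\ne l$, the set of ray vectors in $\R_{>0}\e_i-\R_{>0}\e_l$ is one of
\[
\emptyset,\quad\{\e_i-\e_l\},\quad\{\e_i-\e_l,\ 2\e_i-\e_l\},\quad\{\e_i-\e_l,\ \e_i-2\e_l\}.
\]
In the first three cases, $e_iAe_l$ is a cyclic right $e_lAe_l$-module.
\end{enumerate}
\end{proposition}

The function $f_A$ is nonlinear across a wall exactly when $\sum a_u\le1$. So a bent brick $M$ with $Me=0$ is also bent over $A/(e)$.

Let $v_\sigma\in\Z^n$ be the gradient of $f_A$ on a maximal cone $\sigma$. It is the sum of the dual basis in Proposition \ref{finite}(3). Convexity gives $\langle v_\sigma,y\rangle\le1$ for all ray vectors $y$. Taking $y=\pm\e_i$, we see that the entries of $v_\sigma$ lie in $\{0,\pm1\}$. For a wall with label $M$, let $v_+$ and $v_-$ be the gradients on the sides $\theta(M)>0$ and $\theta(M)<0$. Then
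\begin{equation}\label{jump}
v_+-v_-=m\,c(M)\quad\text{with } m\in\Z_{\ge0}\text{ and }v_\pm\in\{0,\pm1\}^n .
\end{equation}

\section{Languages and their monomial algebras}\label{languages}

In this section, $W$ is a language and $B=KW$ for an arbitrary field $K$. Each $w\in W$ gives a uniserial $B$-module $U_w$ whose basis is the set of positions of $w$. Its nonzero quotients and submodules correspond to the prefixes and suffixes of $w$. Thus $h_{U_w}=h_w$, and $\Hom(U_w,U_{w'})\ne0$ if and only if a prefix of $w$ is a suffix of $w'$.

We note two consequences of (W1). First, an open word occurs at most once as a factor of a given word of $W$, since two occurrences produce a subsequence $abab$. Second, let $p\in W$ be an open word from $i$ to $l$. Erasing all other letters leaves $il$, $ill$ or $iil$. We call this the \emph{pattern} of $p$, and we put
\[
y_p:=\e_i-\e_l,\quad 2\e_i-\e_l\quad\text{or}\quad\e_i-2\e_l
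\]
respectively. Then $y_p$ vanishes on $p$ and is positive on its proper prefixes.

\subsection{The function $F_W$}
Fix $\theta\in\R^n$. We call a word $w$
\begin{itemize}
\item \emph{stable} if $\theta(w)=0$ and its proper prefixes have $\theta>0$;
\item \emph{left critical} if $\theta(w)>0$ and its proper suffixes have $\theta\le0$;
\item \emph{right critical} if $\theta(w)<0$ and its proper prefixes have $\theta\ge0$.
\end{itemize}
All prefixes of a left critical word have $\theta>0$. A word has at most one left critical suffix, and it has one exactly when some suffix has $\theta>0$. The dual statements hold for right critical words.

For a stable word $p\in W$, let $\lambda$ be the number of left critical $r$ with $rp\in W$. Let $\rho$ be the number of right critical $s$ with $ps\in W$, and let $\pi$ be the number of pairs of such words with $rps\in W$. Put
\[
m_p(\theta):=\begin{cases}2-\lambda-\rho+\pi&\text{if $p$ is a letter,}\\ 1-\lambda-\rho+\pi&\text{otherwise.}\end{cases}
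\]

\begin{lemma}\label{bend}
Let $F$ be the sum of a linear function and $\sum_{w\in W}\chi(w)h_w$. Assume that $\nu(q):=\sum_w\chi(w)[w:q]$ equals $2$ for all letters $q$ and $1$ for all open $q\in W$. Then, for each $\theta$ and all small $t>0$,
\begin{equation}\label{second}
F(\theta+t\one)+F(\theta-t\one)-2F(\theta)=t\sum_{p\in W\text{ stable}}m_p(\theta)\,|p|,
\end{equation}
where $|p|$ is the length of $p$. Moreover $F-F_W$ is linear, and $F$ is convex if and only if the sum in \eqref{second} is nonnegative for all $\theta$.
\end{lemma}

\begin{proof}
For $h_w$, the left side of \eqref{second} is $t$ times the difference in length between the longest and the shortest suffix attaining the maximum, the empty suffix being allowed. Two consecutive maximizing suffixes differ by a stable word $p$. An occurrence $w=upv$ of a stable word, with $u,v$ possibly empty, arises in this way if and only if $u$ has no left critical suffix and $v$ has no right critical prefix. By inclusion and exclusion, the coefficient of $t|p|$ for $F$ is
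\[
\nu(p)-\sum_r\nu(rp)-\sum_s\nu(ps)+\sum_{r,s}\nu(rps),
\]
where $r$ is left critical and $s$ is right critical. The signs of $\theta$ on the end letters show that $rp$, $ps$ and $rps$ are open, and that $p$ is open unless it is a letter. This proves \eqref{second}.

The functions $F$ and $F_W$ are locally linear outside finitely many hyperplanes $\theta(w)=0$, all transversal to $\one$. The last two assertions follow.
\end{proof}

\subsection{Sign-decomposition and matchings}
As in \cite{Ao,AHIKM3}, we study one orthant at a time. A vector $\epsilon\in\{\pm\}^n$ divides the letters into positive and negative ones. Let $W_\epsilon$ be the set of words in $W$ from a positive letter to a negative letter.

Let $\theta\in\Z^n$ lie in the closed orthant of $\epsilon$. A \emph{matching of class $\theta$} is a graph whose vertices are $|\theta_i|$ copies of each letter $i$. Each edge is labelled by a word $p\in W_\epsilon$ and joins a copy of the first letter of $p$ to a copy of its last letter. The edges at a positive vertex must have different first arrows, and those at a negative vertex must have different last arrows. Under (W2), each vertex has degree at most two, and the cycles which occur in matchings are the bands. A matching defines a $2$-term complex of projective $B$-modules with $g$-vector $\theta$, whose differential has the labels as its entries.

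\begin{lemma}\label{matching}
Assume {\rm(W2)}.
\begin{enumerate}[\rm(1)]
\item Every indecomposable $2$-term presilting complex of $B$ is given by a matching which is a path.
\item The function $F_W$ agrees with $f_B$ on each cone of $\Sigma(B)$.
\item Assume also {\rm(W5)}. Let $\theta$ lie in the open orthant of $\epsilon$ and in the relative interior of a wall of $\Sigma(B)$. Then there is a path graph $Z$, with oriented edges and with nodes labelled by letters, such that:
\begin{itemize}
\item the maximal directed subpaths of $Z$ spell words in $W_\epsilon$;
\item two edges which leave the same node, or enter the same node, spell different arrows;
\item $\theta(Z)=0$, and $\theta(Y)\le0$ for each successor-closed set $Y$ of nodes.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
We attach a \emph{gate} to each position of each word in $W_\epsilon$. It consists of the letter at that position together with the next letter if the former is positive, and with the previous letter if the former is negative. By (W2), each letter has at most two gates.

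We claim that if two positions have the same gate and neither is a last position, then the next positions have the same gate. If the letter is positive, the suffixes starting at the two positions lie in $W_\epsilon$ and have the same first arrow. So one is a prefix of the other, and the claim follows. If the letter is negative, then of the two prefixes ending there, one is a suffix of the other. Shorten the longer one so that they coincide. The two resulting words lie in $W_\epsilon$ and have the same first arrow, so again one is a prefix of the other. The dual claim holds for previous positions.

Let $Q$ be the quiver on $\{1,\dots,n\}$ with one arrow for each pair of consecutive gates. Let $\Lambda$ be the quotient of $KQ$ by the paths which do not occur in words of $W_\epsilon$. Each gate has at most one incoming and one outgoing arrow, and two arrows have nonzero product only if they meet in the same gate. Hence $\Lambda$ is a string algebra.

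Let $e^+$ and $e^-$ be the sums of the positive and of the negative idempotents. Both $e^+Be^-$ and $e^+\Lambda e^-$ have the basis $W_\epsilon$. Let $q\in e^+Be^+$ be a word of length at least two. All nonzero products $q\cdot p$ with $p\in W_\epsilon$ are prefixes of a single word, by (W2). So $q$ acts on $W_\epsilon$ as zero or as a single path of $e^+\Lambda e^+$, and every nontrivial path of $e^+\Lambda e^+$ arises in this way. The same holds on the right. Therefore a matrix over $KW_\epsilon$ defines a presilting, or indecomposable, complex over $B$ exactly when it does so over $\Lambda$. In particular, $\Sigma(B)$ and $\Sigma(\Lambda)$ agree in the orthant of $\epsilon$.

By \cite{BR}, each indecomposable $\Lambda$-module is a string module or a band module, and band modules are fixed by $\tau$.

(1) An indecomposable presilting complex of $\Lambda$ is a shifted projective or the minimal projective presentation of an indecomposable $\tau$-rigid module, which is a string module. This presentation has a generator for each peak of the string, a relation for each interior deep, and at most one further relation at each end. Thus it is given by a matching which is a path.

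(2) Let $X$ be as in (1), with $n_+$ positive and $n_-$ negative vertices. In the natural bases, $\Hom(X^0,U_w)\to\Hom(X^{-1},U_w)$ has one nonzero entry for each pair of an edge and an occurrence of its label in $w$. Since the edges at a vertex have different arrows, each row and each column has at most one such entry. By Proposition \ref{stability}(1),
\[
h_w(g(X))=\sum_{\text{positive vertices }i}[w:i]-\sum_{\text{edges }p}[w:p].
\]
There are $n_++n_--1$ edges, so $F_W(g(X))=2n_+-(n_++n_--1)-(n_+-n_-)=1$. Since $F_W$ is linear on each cone, (2) follows.

(3) There is a $\theta$-stable $\Lambda$-module. Its top is supported on positive letters and its socle on negative letters. By (W5) it is not a band module, so we can take for $Z$ the diagram of its string.
\end{proof}

\subsection{A criterion for convexity}
The next lemma provides the points at which we test convexity.

\begin{lemma}\label{separate}
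Assume that {\rm(W1)} holds and $B$ is $g$-finite. Let $p\in W$ be a letter or an open word, and let $r,r',s\in W$. Suppose that no prefix of $r$ or $r'$ is a suffix of $p$ or $s$, and that no prefix of $p$ is a suffix of $s$. Then there is $\theta$ such that $p$ is the only stable word in $W$, all prefixes of $r$ and $r'$ have $\theta>0$, and all suffixes of $s$ have $\theta<0$.
\end{lemma}

\begin{proof}
Let $\T$ be the torsion class generated by $U_r$, $U_{r'}$ and the proper quotients of $U_p$. Let $\T'$ consist of the modules with no nonzero map to $U_s\oplus\rad U_p$. By (W1), no proper prefix of $p$ is a suffix of $p$. Together with the hypothesis, this gives $\T\subseteq\T'$ and $U_p\in\T'\setminus\T$. Choose a cover relation $\T^-\subset\T^+$ between $\T$ and $\T'$ with $U_p\in\T^+\setminus\T^-$. By Proposition \ref{finite}(2), any $\theta$ in the relative interior of its wall has the required signs and makes $U_p$ stable. There is no other stable module.
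\end{proof}

\begin{proposition}\label{criterion}
For a language $W$ satisfying {\rm(W1)} and {\rm(W2)}, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $W$ is admissible.
\item $B$ is $g$-convex.
\item $F_W$ is convex, and positive away from the origin.
\end{enumerate}
In this case, $f_B=F_W$.
\end{proposition}

\begin{proof}
The implication (b)$\Rightarrow$(c) and the last assertion follow from Lemma \ref{matching}(2). For the rest we use the following consequences of (W2), for a stable word $p$. If $p$ is not a letter, then $\lambda,\rho\le1$. If $p$ is a letter, then $\lambda,\rho\le2$, different left critical words $r$ give different last arrows of $rp$, and each critical word belongs to at most one of the $\pi$ pairs.

(a)$\Rightarrow$(b). A path in a matching with more than $2\,\#W$ edges repeats a label at even distance, and so yields a band. By (W5) and Lemma \ref{matching}, $B$ is therefore $g$-finite and $f_B=F_W$. By Lemma \ref{bend}, it remains to show that $m_p(\theta)\ge0$.

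If $r$ is left critical and $s$ is right critical, then all prefixes of $rp$ have $\theta>0$ and all suffixes of $ps$ have $\theta<0$. So no word is both. If $p$ is not a letter and $\lambda=\rho=1$, then (W3) gives $\pi=1$. If $p$ is a letter and $\lambda=2$, then (W4) gives $\pi\ge\rho$. The case $\rho=2$ is dual, and in the remaining cases $m_p(\theta)\ge0$ is clear.

(c)$\Rightarrow$(a). All ray vectors of $\Sigma(B)$ lie in the bounded set $\{F_W\le1\}$, so $B$ is $g$-finite.

We prove (W3) by induction on $|r|+|s|$. A prefix of $r$ which is a suffix of $p$ would be an open word occurring twice in $rp$. Similarly, no prefix of $p$ is a suffix of $s$. So Lemma \ref{separate} applies with $r'=r$ and gives a point $\theta$. Let $r_0$ be the left critical suffix of $r$, and $s_0$ the right critical prefix of $s$. Since $m_p(\theta)\ge0$, we have $r_0ps_0\in W$. We extend this word in two steps.
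\begin{enumerate}[\rm(i)]
\item Suppose that $r=r_1r_0$ with $r_1$ nonempty. The prefixes of $rp$ have $\theta>0$, and the proper suffixes of $r_0ps_0$ have $\theta<0$. The whole word $r_0ps_0$ is not a prefix of $rp$, since $r_0p$ occurs only once there. Thus (W3) for the triple $(r_1,r_0p,s_0)$ gives $rps_0\in W$.
\item Suppose that $s=s_0s_1$ with $s_1$ nonempty. In the same way, (W3) for the triple $(r,ps_0,s_1)$ gives $rps\in W$.
\end{enumerate}
Both triples are covered by the induction hypothesis, so (W3) holds.

For (W4), apply Lemma \ref{separate} with $p=j$. The left critical suffixes $r_0$ of $r$ and $r_0'$ of $r'$ differ, so $\lambda=2$. Then $m_j(\theta)\ge0$ gives $\pi\ge\rho$, and each of the $\rho$ right critical words belongs to a pair. After exchanging $r$ and $r'$ if necessary, we get $r_0js_0\in W$. Steps (i) and (ii) now give $rjs\in W$. The reversed condition follows by symmetry.

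Finally, suppose that there is a band, and view it as a matching of some class $\theta$. Call a matching \emph{saturated} if, for each $p\in W_\epsilon$ from $i$ to $l$, either every copy of $i$ has an edge labelled by a prefix of $p$, or every copy of $l$ has an edge labelled by a suffix of $p$. In a saturated matching of class $\theta$, the number $n_p$ of edges with label $p$ satisfies
\[
n_p=\min\Big(\theta_i-\sum_{q\text{ proper prefix of }p}n_q,\ \ |\theta_l|-\sum_{q\text{ proper suffix of }p}n_q\Big).
\]
Hence all saturated matchings of class $\theta$ have the same number of edges.

The presilting complex $X$ with $g$-vector $\theta$ is given by a disjoint union of paths. This matching is saturated, since otherwise the entry $p$ between two offending copies defines a map $X\to X[1]$ which is not null-homotopic. It has fewer edges than vertices.

Now consider the matchings of class $\theta$ in which every vertex has degree two. Order $W_\epsilon$ by increasing length, and choose such a matching with $(n_p)$ lexicographically largest. Suppose that saturation fails at $p$. By (W2), some copy of $i$ has an edge $ps$ and some copy of $l$ has an edge $rp$. These edges are different by (W1). By (W3), there is $q\in W_\epsilon$ with the first arrow of $rp$ and the last arrow of $ps$: it is $rps$, or a prefix of $rp$ which is a suffix of $ps$. Replacing the edges $rp,ps$ by $p,q$ increases $(n_p)$, which is impossible. So this matching is saturated. It has as many edges as vertices, a contradiction. This proves (W5).
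\end{proof}

\section{Proof of Theorem \ref{key}}

Throughout this section, $A$ is $g$-convex.

\subsection{Bent bricks}
Let $M$ be a bent brick and put $d:=\dim\End M$. By \eqref{jump}, the entries of $c:=c(M)$ are at most $2$.

\begin{proposition}\label{uniserial}
The module $M$ is uniserial, and each of its composition factors has dimension $d$ or $2d$.
\end{proposition}

\begin{proof}
We may assume that $M$ is not simple. Passing to a quotient $A/(e)$, we may also assume that all $c_a\ge1$.

\emph{Step 1: the top of $M$.} Let $\sigma$ be the cone of the smallest torsion class containing $M$. Its dual basis is $c,-c^1,\dots,-c^{n-1}$, where the $c^u$ are nonzero and nonnegative. At its wall with label $M$, \eqref{jump} gives
\[
v_-=-(m-1)c-(c^1+\dots+c^{n-1}),\qquad m\ge1.
\]
The entries of $v_-$ are at least $-1$. Hence $m=1$, and the $c^u$ are $(0,1)$-vectors with disjoint supports. Let $x$ be the ray vector of $\sigma$ with $\langle x,c\rangle=1$ and $\langle x,c^u\rangle=0$. There are two possibilities.
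\begin{enumerate}[\rm(a)]
\item For some $i$, the $c^u$ are the $\e_a$ with $a\ne i$. Then $x=\e_i$ and $c_i=1$.
\item For some $i\ne j$, the $c^u$ are $\e_i+\e_j$ and the $\e_a$ with $a\ne i,j$. After exchanging $i$ and $j$ if necessary, $x=\e_i-\e_j$ and $(c_i,c_j)=(2,1)$.
\end{enumerate}
Let $N$ be a proper submodule of $M$. The function $h_N$ is linear on $\sigma$ and vanishes near any point where $M$ is stable. So it vanishes on $\sigma$, and $x(N)\le0<x(M)$. In both cases it follows that the top of $M$ lies in $\add S_i$.

The $k$-dual of $M$ is a bent brick over $A^{\rm op}$, so the socle of $M$ lies in $\add S_l$ for some $l$. Since $M$ is a non-simple brick, $l\ne i$. Put $e=e_i+e_l$. As $M$ has top and socle supported on $e$, it is the image of the natural map $Me\otimes_{eAe}eA\to\Hom_{eAe}(Ae,Me)$. Hence $\End_{eAe}(Me)\cong\End_A(M)$. So $Me$ is a brick, and $c(Me)=(c_i,c_l)$ is primitive. Thus $c_i=1$ or $c_l=1$, and by duality we may assume case (a).

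Then $Ne_i=0$ for all proper submodules $N$, and $M$ has simple top $S_i$. Moreover $v_-=-\sum_{a\ne i}\e_a$, so
\begin{equation}\label{bound}
\sum_{a\ne i}y_a\ge-1\quad\text{for every ray vector }y.
\end{equation}

\emph{Step 2: there is no subquotient $S_a\oplus S_a$.} Let $a\ne i$. By \eqref{bound} and Proposition \ref{convex}(3), the quotient $Me_a$ of $e_iAe_a$ is a cyclic $e_aAe_a$-module. Its top $S_a$ is a vector space over $\End M$, and $\dim Me_a\le2d$. So $\dim S_a\in\{d,2d\}$, and $Me_a$ is cyclic of length at most two, hence uniserial.

\emph{Step 3: there is no subquotient $S_a\oplus S_b$ with $a\ne b$.} Suppose that there is one. Then $a,b\ne i$, and $M$ has quotients $Q_a$ and $Q_b$ which are extensions of the same nonzero module by $S_a$ and by $S_b$. Choose $\theta$ supported on $\{i,a,b\}$ with $\theta(S_a)=\theta(S_b)=-1$ and $\theta(Q_a)=\theta(Q_b)=0$. The proper submodules of $Q_a$ and $Q_b$ vanish at $i$. Hence $Q_a$, $Q_b$ and the $S_j$ with $j\ne i,a,b$ are $\theta$-semistable. Their $n-1$ dimension vectors are linearly independent, so $\theta$ spans a ray by Proposition \ref{stability}(2). Its ray vector violates \eqref{bound}.

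Thus $M$ has no semisimple subquotient of length two, and it is uniserial.
\end{proof}

\begin{definition}\label{defW}
The \emph{word} of a bent brick $M$ lists its composition factors from top to socle. A factor $S_a$ is written as $a$ if $\dim S_a=d$, and as $aa$ if $\dim S_a=2d$. In the second case we call $a$ \emph{heavy} in this word. The language $W(A)$ consists of all letters and all factors of the words of bent bricks.
\end{definition}

Heavy letters do not occur if $k$ is algebraically closed. For the rest of the section, let $W:=W(A)$. Its reversal is $W(A^{\rm op})$.

\begin{lemma}\label{W1}
The language $W$ satisfies {\rm(W1)}.
\end{lemma}

\begin{proof}
The word $w$ of a non-simple bent brick $M$ is open, and it contains each letter $a$ exactly $c_a\le2$ times. Suppose that $w$ has a subsequence $aabb$ or $abab$. Then $M$ is semistable at $y=\e_a-\e_b$. The points where $M$ is stable form a nonempty open subset of the hyperplane $\theta(M)=0$, and $y$ lies in its closure. So $y$ lies in a wall with label $M$. Since $c_a=c_b=2$, \eqref{jump} shows that $v_+$ has entry $1$ at both $a$ and $b$. Thus $f_A(y)=0$, which is impossible.
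\end{proof}

\subsection{The polytope}
By (W1), the word of a bent brick has at most one heavy letter. So if $p$ is an open factor of it, then $d$ is the minimum of $\dim S_a$ over the letters $a$ of $p$, and being heavy depends only on $p$. Call $p$ \emph{complete} if its heavy letter, if any, occurs twice. Then $p$ is the word of a uniserial subquotient $M_p$ of the bent brick, and we put $\hat p:=p$. Otherwise the heavy letter is an end letter of $p$, and doubling it gives a complete word $\hat p\in W$.

\begin{lemma}\label{unique}
An open word $p\in W$ is determined by its pattern, and $y_p$ is a ray vector of $\Sigma(A)$. If $p$ is complete, then $M_p$ is unique up to isomorphism.
\end{lemma}

\begin{proof}
Let $p$ go from $i$ to $l$. If $p$ is complete, then $M_p$ and the $S_a$ with $a\ne i,l$ are $y_p$-stable. By Proposition \ref{stability}(2), $y_p$ spans a ray and there are no other stable modules. So the pattern determines $M_p$, and hence determines $p$ among the complete words.

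Suppose that $p$ is not complete, say with $l$ heavy. Then $\hat p$ has pattern $ill$, and $p$ has pattern $il$. Since $\dim S_l=2\dim S_i$, every word $q$ with pattern $il$ has $l$ as a heavy letter. So $\hat q=\hat p$ and $q=p$. Finally, $y_p$ is a ray vector by Proposition \ref{convex}(3), because $y_{\hat p}$ is one.
\end{proof}

\begin{lemma}\label{polytope}
We have $f_A=F_W$.
\end{lemma}

\begin{proof}
For a nonzero subquotient $N$ of a bent brick, $h_N$ is a multiple of $h_w$ for the corresponding factor $w\in W$. Indeed, the value of a suffix which splits a heavy pair is the mean of the values of its two neighbours. By Lemma \ref{basis}, $f_A$ is the sum of a linear function and some $\sum_{w\in W}\chi(w)h_w$. We check the hypothesis of Lemma \ref{bend}. For a letter $j$, we have $\nu(j)=f_A(\e_j)+f_A(-\e_j)=2$.

Let $i\ne l$. On the quadrant of points $\alpha\e_i-\beta\e_l$ with $\alpha,\beta\ge0$, consider the functions
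\[
\max(0,\alpha-\beta),\qquad\max(0,\alpha-2\beta),\qquad\max(0,2\alpha-\beta).
\]
We work modulo linear functions, where they are independent. If $w$ has no factor from $i$ to $l$, then $h_w$ is zero. Otherwise it is the first, second or third function, according as the longest such factor has pattern $il$, $ill$ or $iil$. Let $\gamma_1,\gamma_2,\gamma_3$ be the coefficients of $f_A$. By Lemma \ref{unique}, a word $p\in W$ with pattern $il$, $ill$ or $iil$ has $\nu(p)=\gamma_1+\gamma_2+\gamma_3$, $\gamma_2$ or $\gamma_3$ respectively.

On the other hand, in the three nonempty cases of Proposition \ref{convex}(3), $f_A$ is the first, second or third function respectively. Since $y_p$ is a ray vector, we get $\nu(p)=1$. By Lemma \ref{bend}, $f_A-F_W$ is linear. It vanishes on all $\e_j$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
It remains to prove (W2); the reversed form then follows from $A^{\rm op}$. Since $F_W=f_A$ is convex, we have $m_p(\theta)\ge0$ whenever $p$ is the only stable word in $W$.

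Fix a letter $i$. First take $\theta_i=0$ and $\theta_a=-1$ for $a\ne i$. Then $i$ is the only stable word and $\lambda=0$, so $\rho\le2$. This says that $W$ has at most two words of the form $ia$ or $iia$ with $a\ne i$. Each open word starting at $i$ begins with one of them, so there are at most two first arrows. Two words $iia,iib\in W$ with $a\ne b$ would give four such words. Hence two open words with the same first arrow have a common open prefix.

Suppose now that $os,os'\in W$ are open words starting at $i$, that neither is a prefix of the other, and that $o$ is open. Choose them with $o$ as long as possible. Take $\theta$ with $\theta(o)=0$, $\theta_i>0$ and $\theta_a<0$ for $a\ne i$. We require that $\theta$ is close to $y_o$ on the letters of $o$, is very negative on the other letters, and is generic in the hyperplane $\theta(o)=0$.

Then $o$ is the only stable word in $W$. Indeed, a stable word $o'\in W$ is open and starts at $i$. Each open word contains some letter exactly once, so by genericity $o'$ and $o$ have the same letters with the same multiplicities. Let $l$ be the last letter of $o$. The prefix of $o'$ which ends at the last occurrence of $l$ has $\theta\ge0$, so it has the pattern of $o$. By Lemma \ref{unique} it equals $o$, and $o'=o$.

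Next, $\theta(s)<0$. This is clear if $i$ does not occur in $s$. Otherwise $i$ occurs twice in $os$, so the last letter of $os$ occurs only once and is not a letter of $o$. Similarly $\theta(s')<0$. The right critical prefixes of $s$ and $s'$ differ, by the maximality of $o$. Thus $\rho\ge2$, and $m_o(\theta)\ge0$ gives $\pi\ge\lambda+1$.

Therefore $ros_1,ros_2\in W$ for some left critical word $r$ and two different right critical words $s_1,s_2$. These are open words starting at $i$, and neither is a prefix of the other. Their common open prefix $ro$ is longer than $o$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

Let $A$ be $g$-convex. By Theorem \ref{key} and Proposition \ref{criterion}, the language $W(A)$ is admissible, and $f_A=f_{KW(A)}$ for every field $K$. We need two more results.

\begin{proposition}\label{recover}
An admissible language $W$ is determined by the subfans of $\Sigma(KW)$ in the coordinate subspaces of dimension at most $3$.
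\end{proposition}

\begin{proposition}\label{lift}
Let $A$ be $g$-convex and let $K$ be a field. Then each maximal cone of $\Sigma(A)$ is contained in a cone of $\Sigma(KW(A))$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A$ be $g$-convex and put $B=KW(A)$. Let $\sigma\subseteq\sigma'$ be maximal cones of $\Sigma(A)$ and $\Sigma(B)$. Each ray vector of $\sigma$ is a lattice point of the nonsingular cone $\sigma'$ at which $f_B=f_A=1$. So it is a ray vector of $\sigma'$, and $\sigma=\sigma'$. By Proposition \ref{lift},
\begin{equation}\label{equal}
\Sigma(A)=\Sigma(KW(A))\quad\text{for every field }K.
\end{equation}

The map in (1) is well defined by Proposition \ref{criterion}, injective by Proposition \ref{recover}, and surjective by \eqref{equal}. Injectivity and \eqref{equal} give $W(kW)=W$ for admissible $W$. So \eqref{equal} also shows that $\Sigma(kW)=\Sigma(KW)$. Permuting the letters permutes the coordinates, and reversal replaces $kW$ by its opposite algebra. This proves (1).

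Part (2) follows from (1) and $f_{kW}=F_W$. Part (3) follows from Proposition \ref{recover}, Proposition \ref{convex}(1) and Theorem \ref{known}.
\end{proof}

\subsection{Proof of Proposition \ref{recover}}
Let $p\in W$ be an open word from $i$ to $l$. As in Lemma \ref{unique}, $y_p$ is a ray vector, the $y_p$-stable modules are $U_p$ and the $S_a$ with $a\ne i,l$, and $p$ is the only word with its pattern.

Conversely, if $\e_i-\e_l$ is a ray vector, then Lemma \ref{matching}(1) gives a word from $i$ to $l$, and this word has a factor with pattern $il$. If $2\e_i-\e_l$ is a ray vector, the lemma gives two words from $i$ to $l$ with different last arrows. One of them has pattern $ill$, since a word with pattern $iil$ ends with the word with pattern $il$. The case $\e_i-2\e_l$ is dual. So the subfans determine which patterns occur.

Let $a\ne i,l$, and let $\theta$ be a point near $y_p$ in the span of $\e_i,\e_l,\e_a$. Every $\theta$-semistable module is $y_p$-semistable. If $\theta_a>0$ and $\theta(p)>0$, it follows that the $\theta$-stable modules are the $n-3$ modules $S_b$ with $b\ne i,l,a$. If $\theta_a=0$ or $\theta(p)=0$, then $S_a$ or $U_p$ is stable as well. By Proposition \ref{stability}(2), the smallest cone containing $y_p+t(\e_i+\e_l+\e_a)$, for small $t>0$, is therefore given near $y_p$ by $\theta_a\ge0$ and $\theta(p)\ge0$ inside this span. The multiplicities of $i$ and $l$ in $p$ are known, so this cone determines the multiplicity of $a$.

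Hence the subfans determine the letters, and the length, of the word with each pattern. If $i$ occurs once in $p$, then the first and second occurrences of a letter $a\ne i$ end the prefixes with patterns $ia$ and $iaa$. So their positions are known. Otherwise $l$ occurs once, and we use suffixes instead. Thus all open words of $W$ are determined, and so is $W$ by (W1).\qed

\subsection{Proof of Proposition \ref{lift}}
Put $W=W(A)$. The coordinate hyperplanes are unions of cones of $\Sigma(A)$. So let $\theta$ lie in an open orthant and in the relative interior of a wall of $\Sigma(KW)$. By Proposition \ref{stability}(2), it suffices to construct a nonzero $\theta$-semistable $A$-module.

Take $Z$ as in Lemma \ref{matching}(3). We call its maximal directed subpaths $p_1,\dots,p_t$ \emph{segments}. Consecutive segments meet in a \emph{peak} or a \emph{deep}. We shall glue the modules $M_{\hat p_m}$ and compare submodules with successor-closed sets, as one does for string modules (cf.\ \cite{CI}). Steps 1 and 3 are needed only if there are heavy letters.

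\medskip
\emph{Step 1: heavy letters.} Suppose that $j$ is heavy in some open word. Up to reversal, $ijj\in W$ for a letter $i$ with $\dim S_j=2\dim S_i$. By (W2), $i$ is the only letter other than $j$ which can precede $j$. Suppose that $jl\in W$ with $l\ne j$. If $l\ne i$, then (W4) with $r=i$, $r'=ij$ and $s=l$ gives an open word containing $i$, $j$ and $l$. In either case $\dim S_l=\dim S_i$. So $jjl\in W$, and $l$ is unique by (W2). It follows that $j$ is heavy in every open word containing it. In particular, all segments have the same number $d$.

Consequently, a heavy node which is not an end of $Z$ lies on exactly one edge $jj$. Call an end \emph{exposed} if it is heavy and lies on no such edge. If both ends were exposed, then two copies of $Z$, joined by such edges at both ends, would form a band. If one end is exposed, we replace $Z$ by two copies of $Z$ joined by an edge $jj$ at that end. This preserves the properties in Lemma \ref{matching}(3). So we may assume that no end is exposed.

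\medskip
\emph{Step 2: gluing.} Divide the nodes of $Z$ into \emph{blocks}: a block is a node which is not heavy, or a pair $u\to u'$ of heavy nodes. The blocks which meet $p_m$ correspond to the composition factors of $M_{\hat p_m}$, and consecutive segments share one block.

At each peak choose an isomorphism between the tops of the two adjacent modules, and at each deep one between their socles. Take the submodule of $\bigoplus_mM_{\hat p_m}$ on which the tops agree at the peaks, and identify the socles at the deeps. We obtain a module $M$ with one composition factor for each block. Choose a vector space decomposition $M=\bigoplus_\beta V_\beta$ over the blocks, compatible with the idempotents, by splitting the composition series of the $M_{\hat p_m}$. Then $V_\beta A$ lies in the sum of $V_\beta$ and the blocks further along the segments through $\beta$, and $V_\beta\rad A$ lies in the sum of the latter.

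Each $M_{\hat p_m}$ is a subquotient of a uniserial bent brick. So a division ring of dimension $d$ acts on all its subquotients, and each composition factor is a line or a plane over this ring.

\medskip
\emph{Step 3: splitting the heavy blocks.} Let $j$ be heavy, with the neighbours $i$ and $l$ of Step 1, as far as they exist. Fix $x\in e_iAe_j$ acting nontrivially on $M_{ijj}$, and $y\in e_jAe_l$ acting nontrivially on $M_{jjl}$. The image of $x$ and the kernel of $y$ are lines in $S_j$.

Suppose that $ijjl$ occurs in a segment. All the corresponding subquotients of length three are isomorphic. For $l\ne i$ this is Lemma \ref{unique}. If $l=i$ is positive, the suffixes of the segments which start with $ijji$ are prefixes of one another by (W2), and Lemma \ref{unique} applies to them. The negative case is dual. The ring $e_jAe_j$ acts transitively on the nonzero vectors of $S_j$. So, after multiplying $y$ on the left, we may assume that the kernel of $y$ equals the image of $x$ in these subquotients.

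At a heavy deep, choose the gluing so that the two images of $x$ are complementary. To do so, identify both submodules of length two with $M_{ijj}$, and twist by an element of $\End S_j$ outside the division ring. At a heavy peak, make the two kernels of $y$ complementary in the same way.

Let $\beta=\{u\to u'\}$ be a heavy block. If an edge enters $u$, let $V_u\subset V_\beta$ be the image of $x$ along that edge. If an edge leaves $u'$, let $V_u$ be the kernel of $y$ along that edge. At least one case occurs because segments are open, and the definitions agree if both occur. Let $V_{u'}$ be a complement of $V_u$ in $V_\beta$.

\medskip
\emph{Step 4: leading terms.} We now have $M=\bigoplus_uV_u$ over the nodes of $Z$, with $\dim V_u=d$. Let $G$ be the free group on the words of length two. Define a homomorphism $\deg\colon G\to\R$ by giving degree $-1/4$ to $jj$ for heavy $j$, and degree $1$ to all other generators. Free groups are right orderable. Comparing degrees first, we get a right-invariant total order on $G$ in which elements of larger degree are larger. Attach elements $\gamma(u)\in G$ to the nodes so that $\gamma(v)=\gamma(u)\alpha$ for each edge $u\to v$ spelling $\alpha$. They are distinct, since the two edges at a peak or a deep spell different arrows.

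We claim that for each edge $u\to v$ spelling $\alpha=ab$ there is $z\in e_aAe_b$ such that
\begin{enumerate}[\rm(i)]
\item the component $V_u\to V_v$ of the action of $z$ is injective;
\item for each node $w$, the space $V_wz$ lies in the sum of the $V_{w'}$ with $\gamma(w')\ge\gamma(w)\alpha$.
\end{enumerate}
A segment meets at most one heavy block. So a node lying $m\ge1$ blocks further along a segment than $w$ has degree at least $\deg\gamma(w)+m-1/4$. For (ii), we therefore need only consider the next blocks if $\deg\alpha=1$, and the block of $w$ itself otherwise.
\begin{itemize}
\item If neither $a$ nor $b$ is heavy, take $z\in e_a(\rad A)e_b$ inducing a nonzero map $V_u\to V_v$. This map is injective since $V_u$ is a line. A next node with label $b$ has $\gamma=\gamma(w)\alpha$, so (ii) holds.
\item If only $b$ is heavy, take $z=x$. An edge entering the first node of a heavy block maps onto the space of that node. An edge entering the second node maps onto a complement of that space, and the first node has the larger degree.
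\item If only $a$ is heavy, take $z=y$. Along an edge leaving the second node of a heavy block, the kernel is the space of the first node. Along an edge leaving the first node, the kernel is a complement of that space. Again the first node has the larger degree.
\item If $a=b$ is heavy, take $z\in e_aAe_a$ which moves the line $V_u$ to another line of $S_a$. Then (i) holds. Each node $w'$ in the block of $w$ has $\gamma(w')=\gamma(w)\alpha$ or has degree at least $\deg\gamma(w)$, so (ii) holds.
\end{itemize}
This proves the claim.

Let $N$ be a submodule of $M$. Let $\mu_u$ be the dimension of the projection to $V_u$ of $N\cap\bigoplus_{\gamma(w)\ge\gamma(u)}V_w$. Then $\dim Ne_a$ is the sum of the $\mu_u$ over the nodes with label $a$. By the claim and right invariance, $\mu_u\le\mu_v$ for each edge $u\to v$. So the sets $Y_m=\{u\mid\mu_u\ge m\}$ are successor-closed, and
\[
\theta(N)=\sum_{m=1}^d\theta(Y_m)\le0,\qquad\theta(M)=d\,\theta(Z)=0 .
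\]
Hence $M$ is $\theta$-semistable.\qed

\begin{example}\label{examples}
(1) The language $W$ generated by $1232$ and $231$ is admissible. Suppose that a bound quiver algebra $A$ has the fan $\Sigma(kW)$. Then $W(A)=W$, so $A$ has uniserial modules with composition series $2,3,2$ and $2,3,1$. As $A$ is $g$-finite, it has only one arrow $2\to3$, and this arrow has nonzero product with two different arrows. So $\Sigma(kW)$ is not the $g$-fan of a special biserial algebra.

(2) The languages generated by $\{124,13,34\}$ and by $\{134,12,24\}$ are admissible, and they give different fans by Theorem \ref{main}(1). Their algebras have the same quiver and the same dimensions $\dim e_iAe_j\le1$. So the data $d(eAe)$ in Theorem \ref{main}(3) cannot be replaced by $d(A)$.
\end{example}

\end{document}
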